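# Travelling fronts of the density-suppressed motility model exist for all parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $u_t=\Delta(\gamma(v)u)+u(a-bu)$, $\tau v_t=d\Delta v+u-v$ with $\gamma(v)=(1+v)^{-m}$ or $\gamma(v)=e^{-mv}$. For all $a,b,d,m>0$ and $\tau\ge0$, we prove that a travelling front from $(a/b,a/b)$ to $(0,0)$ with speed $c$ exists if and only if $c\ge2\sqrt a$. Earlier results required strong logistic damping and a further smallness condition. Ours includes the range in which $(a/b,a/b)$ is Turing unstable. We also determine the minimal speed and the exact decay of waves for general motilities, and show that convex motilities can produce oscillating fronts.

## 1. Introduction and results

The system
$$u_t=\Delta(\gamma(v)u)+u(a-bu),\qquad \tau v_t=d\Delta v+u-v \tag{1}$$
was proposed in [3] to explain stripe formation in bacterial colonies. Throughout, $a,b,d>0$, $\tau\ge0$, $u_*=a/b$, and
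$$\gamma\in C^2([0,\infty)),\qquad 0<\gamma\le\gamma(0)=1. \tag{G}$$
Solutions of the form $(U,V)(z)$, with $z=x\cdot\xi-ct$ and $|\xi|=1$, satisfy
$$(\gamma(V)U)''+cU'+U(a-bU)=0,\qquad dV''+\tau cV'+U-V=0. \tag{2}$$
We use three terms.

- A *profile* is a bounded positive $C^2$ solution of (2) on $\mathbb R$.
- A *wave* is a profile with $(U,V)(+\infty)=(0,0)$.
- A *front* is a wave with $(U,V)(-\infty)=(u_*,u_*)$.

### Previous results

Li and Wang [1] treat $\gamma=(1+v)^{-m}$ and $d=\tau=1$. They show that no front has $c<2\sqrt a$. Their main theorem gives waves for $c$ in a bounded interval $[2\sqrt a,c^*(a,b,m)]$, provided
$$b\ge 3m\Big(1+2\sqrt{\tfrac a{1+a}}\big(2+\sqrt{1+\tfrac1m}\big)\Big).$$
These waves are shown to be fronts if, in addition,
$$m\varrho(1+\varrho)^m<1,\qquad \varrho=\sqrt{\tfrac{a(1+a)}{m(m+1)}}. \tag{3}$$
The improved journal version [2] is the strongest result I know for (2). As I recall its statement (I could not re-check it), it allows every $c\ge2\sqrt a$. It still requires $b>\max\{9m,\,3m+2\sqrt{m(m+1)a/(1+a)}\}$, and it requires (3) for the limit at $-\infty$. Piecewise constant motilities are treated in [5].

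For the related Keller–Segel system with constant diffusion and attractive sensitivity $\chi$, fronts are known under conditions such as $b>2\chi$ [6, 7]. Henderson and Rezek [8] construct a wave of some speed with no smallness assumption, but do not identify its limit at $-\infty$.

### New results

**Theorem 1.** *Let $\gamma(v)=(1+v)^{-m}$ or $\gamma(v)=e^{-mv}$. Let $a,b,d,m>0$ and $\tau\ge0$ be arbitrary.*

1. *A front of speed $c$ exists if and only if $c\ge2\sqrt a$.*
2. *Every profile with $c\ge 2\sqrt a$ satisfies $(U,V,U',V')\to(u_*,u_*,0,0)$ as $z\to-\infty$. In particular, every wave is a front, and no nonconstant periodic profile has $c\ge2\sqrt a$.*

This removes all the parameter restrictions of [1, 2]. It includes the range
$$u_*|\gamma'(u_*)|>\big(\sqrt{\gamma(u_*)}+\sqrt{ad}\big)^2,$$
where $(u_*,u_*)$ is linearly unstable for (1). There the limit at $-\infty$ cannot be deduced from stability of the equilibrium.

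**Theorem 2.** *Let $\gamma$ be any function satisfying* (G).

1. *A wave of speed $c$ exists if and only if $c\ge2\sqrt a$. For every wave, $U$ and $V$ are bounded away from $0$ on $(-\infty,0]$.*
2. *Let $\lambda=(c-\sqrt{c^2-4a})/2$. After a translation, every wave satisfies, as $z\to+\infty$,*
$$U\sim e^{-\lambda z}\ \text{ if } c>2\sqrt a,\qquad U\sim ze^{-\lambda z}\ \text{ if } c=2\sqrt a.$$
*If $1+\tau c\lambda-d\lambda^2>0$, then $U/V$ tends to this number. It equals $1+a$ when $d=\tau=1$.*
3. *Let $\Gamma=\sup\gamma'^2/\gamma$. If $a\Gamma<4b^2(4d+\tau^2c^2)$, then every wave of speed $c$ is a front.*

Part 2 corrects the main theorem of [1], which asserts $U\sim e^{-\lambda z}$ also at $c=2\sqrt a$.

**Proposition 3.** *Assume* (G), *and suppose that*
$$(\gamma(u_*)\mu^2+c\mu-a)(1-\tau c\mu-d\mu^2)=-u_*\gamma'(u_*)\mu^2 \tag{4}$$
*has no positive root $\mu$. Then, for every front of speed $c$, both $U-u_*$ and $V-u_*$ change sign infinitely often. This applies to all $c\ge2$ if $a=d=\tau=1$ and $-u_*\gamma'(u_*)\ge1/16$.*

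For example, take $\gamma=(1+v)^{-4}$ and $a=b=d=\tau=1$. Fronts exist for all $c\ge2$, and none is monotone. The simulations in [1] had suggested that oscillation requires a change of convexity of $\gamma$.

Uniqueness and stability of the fronts are not addressed here.

### Method

We work with $W=\gamma(V)U$ and the flux $Q$, so that the first equation contains no derivative of $V$. The classical KPP trapping region then gives bounds independent of $\gamma$. As in [6, 1], we freeze $V$ and apply a fixed point theorem.

The main new step is the energy estimate of Section 5. It uses the condition $c\ge2\sqrt a$ in place of any smallness of the coupling. No result of [1, 2] is used.

## 2. Reduction and a priori bounds

Let $c\ge2\sqrt a$. Replace $z$ by $az/c$, $(U,V)$ by $(U,V)/u_*$, and $\gamma$ by $\gamma(u_*\,\cdot)$. We use these variables unless stated otherwise. Put
$$\varepsilon=\frac a{c^2}\le\frac14,\qquad \delta=\frac{a\sqrt d}c,\qquad\sigma=\tau a,$$
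$$h=\frac1{\gamma(V)},\qquad W=\frac Uh,\qquad Q=\varepsilon W'+U.$$
Then (2) becomes
$$\varepsilon W'=Q-U,\qquad Q'=U(U-1),\qquad U=hW, \tag{5}$$
$$LV:=V-\sigma V'-\delta^2V''=U. \tag{6}$$

For bounded continuous $U$, the unique bounded solution of (6) is $V=K*U$. Here $K(z)=\rho^{-1}e^{\mu_+z}$ for $z\le0$ and $K(z)=\rho^{-1}e^{\mu_-z}$ for $z\ge0$, where
$$\rho=\sqrt{\sigma^2+4\delta^2},\qquad \mu_\pm=\frac{-\sigma\pm\rho}{2\delta^2}.$$
We shall use
$$\int K=1,\quad \int (K')_\pm=K(0),\quad \sigma K(0)\le1,\quad \mu_-K\le K'\le\mu_+K,\quad \delta\mu_+\le1. \tag{7}$$

In the next two lemmas, $h:\mathbb R\to[1,H]$ is an arbitrary continuous function, so that (5) is a planar system for $(W,Q)$. Set
$$P=Q-\varepsilon W,\qquad \vartheta=\frac1{32H^2},\qquad \mathcal C=\{0<W\le2Q\}.$$

**Lemma 4.**

(a) *The cone $\mathcal C$ is forward invariant. Every bounded solution on $\mathbb R$ with $W>0$ lies in $\mathcal C$.*

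(b) *In $\mathcal C$ we have $W\le2Q\le4P$. A solution in $\mathcal C$ with $P(z_0)\le\vartheta$ exists on $[z_0,\infty)$, and there $P(z)\le\vartheta e^{-(z-z_0)/2}$.*

(c) *Suppose that a solution in $\mathcal C$ is either bounded on $\mathbb R$, or bounded on $[z_0,\infty)$ with $W(z_0)=Q(z_0)$. Then $W\le1$ and $Q\le5/4$ on that interval.*

*Proof.* (a) Let $Z=Q-W/2$. While $W>0$ we have $U\ge W$, and so
$$Z'+\frac Z{2\varepsilon}=U^2+\Big(\frac1{2\varepsilon}-1\Big)U-\frac W{4\varepsilon}\ge U^2+\Big(\frac1{4\varepsilon}-1\Big)U>0.$$
While $Q\ge0$ we have $\varepsilon W'\ge-HW$. These two inequalities give invariance. For a bounded solution on $\mathbb R$, the function $e^{z/(2\varepsilon)}Z$ increases from the limit $0$ at $-\infty$. Hence $Z>0$.

(b) In $\mathcal C$ we have $\varepsilon W\le Q/2$, so $Q\le2P$ and $U\le4HP$. Therefore
$$P'=U^2-Q\le16H^2P^2-P,$$
which is at most $-P/2$ when $P\le\vartheta$.

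(c) Let $S=Q+\varepsilon W$, so that $S'=(U-1)^2+Q-1$. We claim that
$$Q>1\ \Longrightarrow\ S\le1+\varepsilon. \tag{8}$$
Suppose that $Q>1$ and $S>1+\varepsilon$ at some point. Then $S$ increases for as long as $Q>1$. At a first return to $Q=1$ we would have $U\ge W>1$, hence $Q'>0$, which is impossible.

So $Q>1$ from then on, and $(Q-1)+\varepsilon(U-1)\ge S-1-\varepsilon$ stays above a positive constant. Then $S'$ also stays above a positive constant, contradicting boundedness. This proves (8).

By (8), $Q\le5/4$. Also, $W>1$ implies $Q\le1$, and hence $\varepsilon W'\le1-W$. On $\mathbb R$, a value $W>1$ would therefore force exponential growth as $z\to-\infty$. On $[z_0,\infty)$, the condition $W(z_0)=Q(z_0)$ forces $W(z_0)\le1$, and $W$ cannot later exceed $1$. ∎

**Lemma 5.** *For each $R>0$, system* (5) *has exactly one solution on $[-R,\infty)$ with $W(-R)=Q(-R)>0$ and $P(0)=\vartheta$. It satisfies $W\le1$ and $Q\le5/4$. It depends continuously on $h$ in the topology of locally uniform convergence.*

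*Proof.* Let $\mathcal A$ be the set of $\alpha>0$ for which the solution with $W(-R)=Q(-R)=\alpha$ exists on $[-R,0]$ and has $P(0)<\vartheta$. This set is open and contains all small $\alpha$. By Lemma 4, the corresponding solutions are global and satisfy $W\le1$, $Q\le5/4$.

Hence $\alpha_0=\sup\mathcal A\le1$. The solution starting at $\alpha_0$ obeys the same bounds, exists on $[-R,0]$, and has $P(0)\le\vartheta$. Since $\alpha_0\notin\mathcal A$, we have $P(0)=\vartheta$. Lemma 4 extends this solution and its bounds to $[-R,\infty)$.

For uniqueness, put $k=Q/W\ge1/2$. Then
$$\varepsilon W'=W(k-h),\qquad k'=h(hW-1)-k(k-h)/\varepsilon,$$
which is a cooperative system. By Kamke's comparison theorem, $\alpha_1<\alpha_2$ implies $W_1(0)\le W_2(0)$ and $k_1(0)\le k_2(0)$. By ODE uniqueness, at least one inequality is strict. Since $P=W(k-\varepsilon)$, we get $P_1(0)<P_2(0)$.

Finally, let $h_n\to h$ locally uniformly. The corresponding solutions are precompact by Arzelà–Ascoli. Every limit solves the problem for $h$; its initial value is nonzero because $P(0)=\vartheta$. Uniqueness now gives continuity. ∎

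**Lemma 6.** *Every profile with $c\ge2\sqrt a$ satisfies*
$$0<W\le\min\{1,2Q\},\qquad Q\le5/4. \tag{9}$$
*The first and second derivatives of $U,V,W$ are bounded. The functions $U,V,W,Q$ are bounded away from $0$ on $(-\infty,0]$.*

*Proof.* The function $Q=\varepsilon W'+U$ has a bounded derivative and bounded averages over unit intervals. Hence it is bounded, and Lemma 4 gives (9). The derivative bounds follow from $V=K*U$, (6) and (5).

If $P(z_n)\le\vartheta$ along a sequence $z_n\to-\infty$, then Lemma 4(b) gives $P\equiv0$, which is false. So $q_0=\inf_{z\le0}Q>0$. Integrating $\varepsilon W'\ge q_0-HW$ from $-\infty$ gives $U\ge W\ge q_0/H$ on $(-\infty,0]$. The lower bound for $V=K*U$ follows. ∎

## 3. Proof of Theorem 2, parts 1 and 2

**Existence.** Let $c\ge2\sqrt a$. Put $M=\frac54+K(0)$ and $H=\max_{[0,M]}1/\gamma$. The set
$$\mathcal X=\{V\in C(\mathbb R):0\le V\le M,\ \operatorname{Lip}V\le2K(0)H\}$$
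is convex, and compact for locally uniform convergence.

Fix $R>0$. Given $V\in\mathcal X$, take the solution of Lemma 5 with $h=1/\gamma(V)$, and set
$$TV=K*(U\mathbf 1_{[-R,\infty)}).$$
Since $0<U\le H$, the function $TV$ is nonnegative and has Lipschitz constant at most $2K(0)H$. Substituting $U=Q-\varepsilon W'$ and integrating by parts gives
$$TV\le\tfrac54+\varepsilon\big(K(0)+\|K'\|_{L^1}\big)\le M.$$
Thus $T$ maps $\mathcal X$ into itself. It is continuous by Lemma 5 and dominated convergence. By the Schauder–Tychonoff theorem it has a fixed point.

All these bounds are independent of $R$. Along a sequence $R\to\infty$ we obtain a bounded solution of (5)–(6) on $\mathbb R$ with $h=1/\gamma(V)$, $W\ge0$ and $P(0)=\vartheta$.

If $W$ vanished at a point, then $W'$ and $Q$ would vanish there too. This would give $(W,Q)\equiv0$, contrary to $P(0)=\vartheta$. So $U,V>0$, and the equations give $U,V\in C^2$. By Lemma 4(b), $U(+\infty)=0$, and hence $V(+\infty)=0$. We have found a wave. The lower bounds in part 1 are contained in Lemma 6.

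**Nonexistence.** In this paragraph we use the original variables. For a wave of any speed $c\in\mathbb R$, let $W=\gamma(V)U$ and $J=W'+cU$. Then $J'=-U(a-bU)$.

If $|c|<2\sqrt a$, consider $r=J/W$, which satisfies
$$r'=-r^2+\frac{cr-a+bU}{\gamma(V)}.$$
Since $U\to0$ and $\gamma(V)\to1$, there is $\kappa>0$ such that $r'\le-\kappa(1+r^2)$ for large $z$. Then $\arctan r\to-\infty$, which is absurd.

If $c\le0$, note that $J$ is eventually strictly decreasing and that its averages over unit intervals tend to $0$. Hence $W'\ge J>0$ for large $z$. This contradicts $0<W\to0$.

**Decay.** In the rescaled variables, $\lambda$ becomes the smaller root of $\varepsilon\lambda^2-\lambda+1=0$. Let $\Lambda$ be the other root. Then $\Lambda=\lambda$ exactly when $c=2\sqrt a$.

For a wave, both $Q'$ and the unit averages of $Q$ tend to $0$ at $+\infty$, so $Q\to0$. By Lemma 4(b), $U$ decays exponentially. Hence so do $V$ and $h-1$.

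With $Y=Q-\varepsilon\lambda W$, system (5) reads
$$Y'+\lambda Y=G:=U^2+\varepsilon\lambda^2(U-W)>0,\qquad \varepsilon(W'+\Lambda W)=Y-(U-W).$$
Both $G$ and $U-W$ are $O(e^{-2\kappa z}W)$ for some $\kappa>0$. So $(Y,W)$ solves a linear system whose matrix tends to one with eigenvalues $-\lambda$ and $-\Lambda$. Gronwall's inequality gives $W=O(e^{-(\lambda-\kappa)z})$. Therefore $G$ and $U-W$ are $O(e^{-(\lambda+\kappa)z})$.

Since $Y$ is bounded,
$$e^{\lambda z}Y(z)=\int_{-\infty}^ze^{\lambda t}G(t)\,dt\longrightarrow A\in(0,\infty).$$
Thus $w=e^{\lambda z}W$ satisfies $w'+(\Lambda-\lambda)w\to A/\varepsilon$. If $\Lambda>\lambda$, then $w$ has a positive limit. If $\Lambda=\lambda$, then $w\sim Az/\varepsilon$. As $U/W\to1$, this gives the asymptotics of $U$.

It follows that $U(z-t)/U(z)\le C(1+|t|)e^{\lambda t}$ for $z\ge1$ and all $t$. If $1+\sigma\lambda-\delta^2\lambda^2>0$, then $\lambda<|\mu_-|$, and dominated convergence gives
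$$\frac VU\to\int K(t)e^{\lambda t}\,dt=\frac1{1+\sigma\lambda-\delta^2\lambda^2}.$$
In the original variables this is the stated limit. ∎

## 4. The limit at $-\infty$: two entropy estimates

Fix a profile with $c\ge2\sqrt a$. From now on write
$$u=U-1,\qquad q=Q-1,\qquad y=U-Q=-\varepsilon W'.$$
For continuous functions on $(-\infty,0]$, write
$$\phi\preceq\psi\quad\text{if}\quad\sup_{R>0}\int_{-R}^0(\phi-\psi)\,dz<\infty.$$
Write $\phi\approx\psi$ if both $\phi\preceq\psi$ and $\psi\preceq\phi$.

The derivative of a bounded function is $\approx0$. Lemma 6 ensures that all boundary terms below are bounded, so we may integrate by parts freely.

Let $\check K(z)=K(-z)$. For bounded continuous $\phi,\psi$ on $\mathbb R$,
$$\psi\,(K*\phi)\approx\phi\,(\check K*\psi),\qquad\text{and in particular}\quad K*\phi\approx\phi. \tag{10}$$
Indeed, by Fubini's theorem the two integrals over any bounded interval differ by at most $2\|\phi\|_\infty\|\psi\|_\infty\int|t|K(t)\,dt$.

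To obtain the limit at $-\infty$, it suffices to prove
$$u\in L^2(-\infty,0). \tag{11}$$
Indeed, $u$ is Lipschitz, so (11) gives $U(-\infty)=1$. Then $V(-\infty)=1$ because $V=K*U$. Finally $U',V'\to0$ because $U'',V''$ are bounded.

### Proof of Theorem 2, part 3

We adapt the entropy used by Jin, Kim and Wang [4] on bounded domains. Multiplying $\varepsilon W''+U'=Uu$ by $1-1/U$ gives
$$u^2\approx-\varepsilon\gamma(V)\frac{U'^2}{U^2}-\varepsilon\gamma'(V)V'\frac{U'}U\le\frac{\varepsilon u_*^2\Gamma}4V'^2.$$
On the other hand, $u=L(V-1)$ gives
$$u^2\approx(V-1+\delta^2V'')^2+(\sigma^2+4\delta^2)V'^2.$$
So (11) holds if $\varepsilon u_*^2\Gamma<4(\sigma^2+4\delta^2)$. This is the stated condition. ∎

### Proof of (11) for $\gamma=(1+v)^{-m}$ with $m\le1$

Let $N=1+u_*V$ and $p=N'/N$, and put $\pi(t)=1-\sigma t-\delta^2t^2$. Since $N=K*(1+u_*U)$, (7) shows that $p\in[\mu_-,\mu_+]$. On this interval $\pi\ge0$. Hence $\Pi(p):=\int_0^p\pi$ satisfies $p\,\Pi(p)\ge0$.

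Multiply $\varepsilon W''+U'=Uu$ by $\ln U$, and use $U'/U=W'/W+mp$. This gives
$$Uu\ln U+\varepsilon\frac{W'^2}W+\varepsilon m\,pW'\approx0. \tag{12}$$
From $LN=1+u_*U$ we obtain
$$u_*W=N^{1-m}\big(\pi(p)-\delta^2p'\big)-N^{-m}.$$
Therefore
$$u_*pW'\approx-u_*p'W\approx(1-m)N^{1-m}p\,\Pi(p)+\delta^2N^{1-m}p'^2+mN^{-m}p^2\ge0.$$
By (12), $Uu\ln U\preceq0$. Since $U$ lies between positive constants on $(-\infty,0]$, this proves (11). ∎

## 5. The limit at $-\infty$: the energy estimate

It remains to treat $\gamma=(1+v)^{-m}$ with $m>1$, and $\gamma=e^{-mv}$. Put $\nu=1/m$ in the first case and $\nu=0$ in the second, and let $\chi=mu_*$. In both cases
$$0\le\nu<1,\qquad \chi V=\int_1^h\eta^{\nu-1}\,d\eta. \tag{13}$$
Define
$$g=\frac1h,\qquad k=\frac QW\ge\frac12,\qquad X=\frac{h^\nu y^2}W=\frac{h^{1+\nu}y^2}U,$$
$$B=\int_k^h\eta^{\nu-1}\,d\eta,\qquad D=\frac y\varepsilon\int_k^h\eta^\nu\,d\eta.$$
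Since $h-k=y/W$, the function $B$ has the sign of $y$. We also split
$$Q'=Uu=Us+f,\qquad s=\min\{u,1\},\qquad f=U(U-2)_+.$$
Our goal is to prove $X\preceq0$.

### Step 1. Elementary bounds

For $x_1,x_2>0$, averages over the interval with these endpoints satisfy
$$\operatorname{avg}\eta^\nu\ge\frac{\max(x_1,x_2)^\nu}{1+\nu},\qquad \operatorname{avg}\eta^{\nu-1}\le(x_1x_2)^{(\nu-1)/2}. \tag{14}$$
The first follows by comparison with the average over $[0,\max(x_1,x_2)]$. The second is Jensen's inequality applied to $\operatorname{avg}\eta^{-2}=1/(x_1x_2)$.

Using $\varepsilon\le1/4$, $k\ge1/2$ and (13), we deduce
$$D\ge\frac{4X}{1+\nu},\qquad UB^2\le k^{\nu-1}X\le2X,\qquad \frac{\chi^2V^2y^2}U\le(1-g)^2X. \tag{15}$$

### Step 2. A pointwise bound where $U$ is large

**Lemma 7.** *We have $\chi(U-\frac54)\le2e^{-2}h^{1+\nu}$ everywhere. Consequently $1.3\,\chi f\le0.6\,X$.*

*Proof.* Suppose that $U(z_1)>5/4$. Since $Q$ is bounded and $Q'=U(U-1)$, the function $U$ cannot exceed $5/4$ on a half-line. Let $z_*$ be the last point before $z_1$ at which $U=5/4$. On $[z_*,z_1]$ we have $U\ge Q$, so $W'\le0$.

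Put $\ell=5/(4W(z_1))$. Then $h(z_*)\le\ell<h(z_1)$. Let $z_0\in[z_*,z_1)$ be the last point at which $h=\ell$, and set
$$E=\frac\chi2(\delta^2V'^2-V^2)+W\int_\ell^h\eta^\nu\,d\eta.$$
By (13), $Wh^\nu h'=\chi UV'$. Together with (6), this gives
$$E'=-\chi\sigma V'^2+W'\int_\ell^h\eta^\nu\,d\eta\le0\quad\text{on }[z_0,z_1].$$
At $z_0$ we have $V'\ge0$ by the choice of $z_0$, and $\delta V'\le V$ by (7). Hence $E(z_1)\le E(z_0)\le0$. By (14), it follows that at $z_1$
$$\chi\Big(U-\frac54\Big)\le\frac{1+\nu}2(\chi V)^2h^{-\nu}. \tag{16}$$

For $\nu>0$, the quantity $(\chi V)^2h^{-1-2\nu}=\nu^{-2}(h^\nu-1)^2h^{-1-2\nu}$ is largest, over $h\ge1$, when $h^\nu=1+2\nu$. Using $\ln(1+2\nu)\ge2\nu/(1+\nu)$, we get
$$(\chi V)^2h^{-1-2\nu}\le4(1+2\nu)^{-2-1/\nu}\le\frac{4e^{-2}}{1+2\nu}.$$
For $\nu=0$ the corresponding bound is $(\ln h)^2/h\le4e^{-2}$. Inserting these bounds in (16) proves the first claim.

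If $U>2$, then $y\ge U-5/4$, so
$$\chi f\le2e^{-2}\,\frac{U^2(U-2)}{(U-5/4)^3}\,X.$$
The fraction is largest at $U=20/7$, where it equals $2048/1215<1.7$. Finally, $1.3\cdot1.7\cdot2e^{-2}<0.6$. ∎

### Step 3. The energy identity

The function
$$F=\int_k^h(W\eta-Q)\eta^{\nu-1}\,d\eta$$
is bounded on $(-\infty,0]$. Its integrand vanishes at $\eta=k$, so
$$F'=\chi yV'-D-BQ'.$$
Let $\zeta=K*y$ and $\Phi=K*f$. Since $V=K*Q+\zeta$, we have $V'=K*(Us)+\Phi+\zeta'$. Also $y\zeta'=(L\zeta)\zeta'\approx-\sigma\zeta'^2$. Hence
$$D+BUu\approx\chi\,y\,K*(Us)+\chi\,(y\Phi-\sigma\zeta'^2). \tag{17}$$
The next two lemmas bound the two terms on the right.

**Lemma 8.** $\ \chi\,y\,K*(Us)\preceq(1-g)^2X+Us^2.$

*Proof.* We first prove a Hardy-type inequality. Put $\theta=(K*(Us))/V$. The identity $L(V\theta)=Us$ reads
$$U\theta-(\sigma V+2\delta^2V')\theta'-\delta^2V\theta''=Us.$$
Multiply by $\theta$, integrate by parts, and use $\sigma V'+\delta^2V''=V-U$. This gives
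$$Us\theta\approx\tfrac12(U+V)\theta^2+\delta^2V\theta'^2.$$
Therefore $U\theta^2\preceq2Us\theta\le\frac12U\theta^2+2Us^2$, that is, $U\theta^2\preceq4Us^2$.

Now
$$\chi yV\theta\le\frac{\chi^2V^2y^2}U+\frac{U\theta^2}4,$$
and (15) completes the proof. ∎

**Lemma 9.** $\ y\Phi-\sigma\zeta'^2\preceq(V+1.3)f.$

*Proof.* Suppose first that $\sigma\ge1/5$. By (7) and (9),
$$\check K*y=-\varepsilon(\check K)'*W\le\varepsilon K(0)\le\frac1{4\sigma}\le\frac54.$$
So $y\Phi\approx f\,(\check K*y)\le\frac54f$ by (10).

Now suppose that $\sigma<1/5$. Integration by parts gives
$$y\Phi=(L\zeta)\Phi\approx\zeta(f+2\sigma\Phi')\approx\zeta f-2\sigma\zeta'\Phi.$$
Since $\zeta=V-K*Q\le V$, we obtain
$$y\Phi-\sigma\zeta'^2\preceq Vf+\sigma\Phi^2.$$
Moreover $Us\ge-1/4$, so $f\le Q'+1/4$. By (7) and (9),
$$\sigma\Phi\le\sigma K'*Q+\frac\sigma4\le\frac54+\frac1{20}=1.3.$$
Thus $\sigma\Phi^2\le1.3\,\Phi\approx1.3f$. ∎

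Note that $2Uuq=(q^2)'\approx0$. Combining this with (17) and Lemmas 8 and 9, we get
$$\mathcal E:=D-(1-g)^2X+BUu-Us^2+2Uuq-\chi(V+1.3)f\ \preceq\ 0. \tag{18}$$

### Step 4. Pointwise positivity

**Lemma 10.** $\ \displaystyle\mathcal E\ge\min\Big\{\frac{(1-\nu)^2}{1+\nu},\ \frac1{20}\Big\}X.$

*Proof.* **Case $U\le2$.** Here $s=u$ and $f=0$. Since $q=u-y$,
$$BUu-Uu^2+2Uuq=U\big(u^2-u(2y-B)\big)\ge-U(y-B/2)^2.$$
As $y$ and $B$ have the same sign,
$$U(y-B/2)^2\le\max\{Uy^2,\ UB^2/4\}.$$
By (15), $UB^2/4\le X/2$. Since $W\le1$, we have $h\ge U$, and so
$$Uy^2=UWh^{-\nu}X\le U^{1-\nu}X\le2^{1-\nu}X\le(2-\nu)X.$$
Therefore
$$\mathcal E\ge\Big(\frac4{1+\nu}-1-(2-\nu)\Big)X=\frac{(1-\nu)^2}{1+\nu}X.$$

**Case $U>2$.** Here $s=1$, $B>0$ and $Uu\ge f$. By (13),
$$BUu-\chi Vf\ge(B-\chi V)f=-f\int_1^k\eta^{\nu-1}\,d\eta\ge-kf=-\frac{Qf}W. \tag{19}$$
Direct expansion, followed by $2u\ge U$, gives
$$2y^2-U+2Uuq=(U-2)(1+2uQ)+2q^2\ge Qf. \tag{20}$$
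We also have
$$Qf\le\tfrac54U(U-2)\le2(U-\tfrac54)^2\le2y^2,$$
where the middle inequality is $\frac34U^2-\frac52U+\frac{25}8\ge0$. Adding (19) and (20), and using $W\le1$, we obtain
$$BUu-\chi Vf-U+2Uuq\ge-2y^2-Qf\Big(\frac1W-1\Big)\ge-\frac{2y^2}W=-2g^\nu X.$$

By concavity, $g^\nu\le1-\nu(1-g)$. With (15) and Lemma 7, this yields $\mathcal E\ge(\psi(g)-0.6)X$, where
$$\psi(g)=\frac4{1+\nu}-(1-g)^2-2+2\nu(1-g).$$
Here $0<g=W/U<1/2$. The function $\psi$ is concave, and
$$\psi(0)=\frac4{1+\nu}+2(1+\nu)-5\ge4\sqrt2-5>0.65,$$
$$\psi(\tfrac12)=\frac4{1+\nu}+(1+\nu)-\frac{13}4\ge\frac34.$$
Hence $\mathcal E\ge X/20$. ∎

### Proof of Theorem 1

By (18) and Lemma 10, $X\preceq0$. Since $X\ge y^2$, we have $y\in L^2(-\infty,0)$. Moreover
$$Uu^2\le Uy^2+2Uuq\approx Uy^2,$$
which gives (11).

Together with the case $m\le1$ in Section 4, this proves part 2 of Theorem 1. Part 1 then follows from part 1 of Theorem 2. ∎

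## 6. Proof of Proposition 3

We use the original variables. Equation (4) is the characteristic equation of (2) at $(u_*,u_*)$.

Zero is not a root. For $\mu=i\omega$ with real $\omega\ne0$, the right side of (4) is real, while the left side has imaginary part
$$c\omega\big(1+d\omega^2+\tau(a+\gamma(u_*)\omega^2)\big)\ne0.$$
So there is no root on the imaginary axis, whatever the value of $\gamma'(u_*)$. Deforming this value to $0$ shows that exactly two roots have positive real part. By hypothesis they form a nonreal pair $\mu,\bar\mu$.

A front lies on the corresponding two-dimensional unstable manifold. Projection onto the unstable eigenspace gives a complex coordinate $w\ne0$ such that, as $z\to-\infty$,
$$w'=\mu w+o(|w|),$$
$$U-u_*=\operatorname{Re}(c_1w)+o(|w|),\qquad V-u_*=\operatorname{Re}(c_2w)+o(|w|).$$
Here $c_1=(1-\tau c\mu-d\mu^2)c_2$. This quadratic factor has only real zeros, so $c_1$ and $c_2$ are both nonzero. Since $(\arg w)'\to\operatorname{Im}\mu\ne0$, both differences change sign infinitely often.

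Finally, let $a=d=\tau=1$, $c\ge2$ and $-u_*\gamma'(u_*)\ge1/16$. Suppose that $\mu>0$ solves (4). The two factors on the left have positive product, and their sum is $-(1-\gamma(u_*))\mu^2\le0$. So both are negative, which forces $\mu<1/c\le1/2$. Their product is then at most $\mu^4/4<\mu^2/16$. This contradicts (4). ∎
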